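\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Ising}{\mathrm{Ising}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{\bf Ising Crossing Probabilities by Comparison\\ with a Single Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Peltola and Wu that the crossing probabilities of critical Ising interfaces with alternating boundary conditions converge to ratios of multiple $\SLE_3$ partition functions. On the event that an interface ends at a neighboring marked point, its law is bounded above by that of a Dobrushin interface. This gives an upper bound for each limiting probability. The bounds add up to one, so they are equalities.
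\end{abstract}

\section{Introduction}

The critical planar Ising model is among the few lattice models whose conformal invariance has been proved~\cite{CS12}. With Dobrushin boundary conditions, that is, $\oplus$ on one boundary arc and $\ominus$ on the other, its interface converges to the chordal Schramm-Loewner evolution $\SLE_3$~\cite{CDHKS14}. This article concerns \emph{alternating boundary conditions}, where the sign changes at $2N$ boundary points. There are then $N$ interfaces. They pair up the marked points according to a random \emph{link pattern}, a planar pair partition of $\{1,\ldots,2N\}$. The set of link patterns is denoted by $\LP_N$, and their probabilities are called \emph{crossing probabilities}.

A \emph{polygon} $(\Omega;x_1,\ldots,x_{2N})$ is a simply connected domain with locally connected boundary, together with $2N$ distinct boundary points in counterclockwise order. Discrete polygons $(\Omega^\delta;x_1^\delta,\ldots,x_{2N}^\delta)$, defined in Section~\ref{sub:model}, converge to it in the \emph{Carath\'eodory sense} if there are conformal maps $\varphi_\delta\colon\HH\to\Omega^\delta$ and $\varphi\colon\HH\to\Omega$ from the upper half-plane such that
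\begin{equation}\label{eq:cara}
\varphi_\delta\to\varphi\ \text{ locally uniformly},\qquad
\varphi_\delta^{-1}(x_i^\delta)\to y_i:=\varphi^{-1}(x_i)\ \text{ for all } i.
\end{equation}
We always choose the maps so that $y_1<\cdots<y_{2N}$, and write $y=(y_1,\ldots,y_{2N})$.

\begin{theorem}[{\cite[Theorem~1.1]{PW23}}]\label{thm:main}
Let $N\ge1$, and let discrete polygons $(\Omega^\delta;x_1^\delta,\ldots,x_{2N}^\delta)$ on $\delta\Z^2$ converge to a bounded polygon $(\Omega;x_1,\ldots,x_{2N})$ in the Carath\'eodory sense. Let $\vartheta^\delta$ be the link pattern of the interfaces under the critical Ising measure $\PP^\delta$ with alternating boundary conditions. Then, for every $\alpha\in\LP_N$,
\begin{equation}\label{eq:main}
\lim_{\delta\to0}\PP^\delta[\vartheta^\delta=\alpha]
=p_\alpha(y):=\frac{\PartF_\alpha(y)}{\PartF^{(N)}_{\Ising}(y)},
\qquad\text{where}\quad \PartF^{(N)}_{\Ising}:=\sum_{\beta\in\LP_N}\PartF_\beta ,
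\end{equation}
and $\PartF_\alpha$ are the pure partition functions of multiple $\SLE_3$ \textnormal{(}Definition~\ref{def:ppf}\textnormal{)}.
\end{theorem}

The number $p_\alpha(y)$ does not depend on the choice of $\varphi$. It is by definition the ratio of the two partition functions of the polygon. In~\cite{PW23} the theorem is stated under close-Carath\'eodory convergence, which includes~\eqref{eq:cara}.

The formula was predicted for $N=2$ by L.-P.~Arguin and Y.~Saint-Aubin~\cite{ASA02}, and M.~Bauer, D.~Bernard, and K.~Kyt\"ol\"a~\cite{BBK05} placed it in the framework of multiple SLEs. We know of two proofs for general $N$. Both start from K.~Izyurov's theorem~\cite{Izy15,Izy17} that initial segments of an interface converge to the Loewner chain associated to $\PartF_{\Ising}$.

E.~Peltola and H.~Wu~\cite{PW23} use the martingale that $p_\alpha$ defines for this chain. They show that the chain is continuous up to its terminal time, and they find the terminal value of the martingale for every possible endpoint. This takes two-sided bounds and multi-point asymptotics for $\PartF_{\Ising}$, which they derive from a Hafnian identity and from formulas for level lines of the Gaussian free field.

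A.~Karrila~\cite{Kar22} gave a shorter argument, under the hypothesis~\eqref{eq:cara}. It uses the convergence of the interfaces conditioned on each link pattern, which rests on the uniqueness of global multiple SLEs~\cite{BPW21}, and the Loewner description of these limits~\cite{PW19}. The probabilities are then read off from a uniqueness theorem for partition functions, proved with H\"ormander's criterion and the strong maximum principle.

We keep the martingale and the induction on $N$ from~\cite{PW23}, and add two observations.
\begin{enumerate}
\item Both sides of~\eqref{eq:main} sum to one over $\alpha$, so an upper bound suffices. Each $\alpha$ contains a link $\{j,j+1\}$. Since the martingale is nonnegative, the upper bound only requires following the interface from $x_j^\delta$ on the event that it ends at $x_{j+1}^\delta$.
\item On that event, every trajectory is at most as likely as it is under Dobrushin boundary conditions (Lemma~\ref{lem:domination}). Tightness, simplicity of the limit, and its behavior at the endpoint are therefore inherited from a single chordal $\SLE_3$.
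\end{enumerate}
As a result, we need no estimates on $\PartF_{\Ising}$, no crossing estimates beyond those inside the one-curve theorem, and neither of the uniqueness theorems above. Apart from textbook facts, the inputs are the one-curve theorem (Theorem~\ref{thm:dobrushin}), Izyurov's theorem for driving functions (Theorem~\ref{thm:local}), and the basic properties of $\PartF_\alpha$ listed in Section~\ref{sub:ppf}.

The one-curve theorem was used in a different way to study several interfaces in~\cite{Wu20,BPW21}. Lemma~\ref{lem:domination} is a lattice counterpart of the fact that one curve of a global multiple $\SLE_3$ has a bounded density with respect to chordal $\SLE_3$~\cite{KL07,PW19}. Related inequalities for weights of Ising contours appear in the work of C.-E.~Pfister and Y.~Velenik~\cite{PV97}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:continuum} introduces the martingale and computes its limit along a simple curve joining two neighboring points. Section~\ref{sec:ising} sets up the lattice model, states the two convergence theorems, proves the comparison, and ends with the proof of Theorem~\ref{thm:main}.

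\section{Loewner Chains and Partition Functions}\label{sec:continuum}

\subsection{Loewner Chains}

We refer to~\cite{Law05} for background. Curves are compared in the uniform spherical distance modulo reparameterization. A \emph{crosscut} of $\HH$ is a simple curve that joins two distinct real points and otherwise lies in $\HH$. Chordal $\SLE_3$ between two real points is almost surely a crosscut~\cite{RS05}.

For a connected compact set $K\subset\overline\HH$ that meets $\R$, let $D_K$ be the unbounded component of $\HH\setminus K$. Let $g_K\colon D_K\to\HH$ be the conformal map with $g_K(z)-z\to0$ at infinity. Carath\'eodory's kernel theorem, applied after reflection in $\R$, gives the following.
\begin{itemize}
\item[(K)] Suppose that such sets $K_n$ converge in the Hausdorff metric to $K$, a crosscut or an initial segment of one. Then $g_{K_n}\to g_K$ locally uniformly in $D_K$ and near each real point outside the convex hull of $K\cap\R$. Moreover, $g_{K_n}^{-1}\to g_K^{-1}$ locally uniformly in $\HH$, and the half-plane capacities converge.
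\end{itemize}

A continuous driving function $W$ defines a Loewner chain by $\partial_tg_t(z)=2/(g_t(z)-W_t)$ and $g_0(z)=z$. A crosscut $\gamma$, parameterized by capacity on a finite interval $[0,T_\gamma]$, gives such a chain with $g_t=g_{\gamma[0,t]}$. We denote its driving function by $W^\gamma$. The next lemma is standard.

\begin{lemma}\label{lem:driving}
Let crosscuts $\gamma_n$ converge to a crosscut $\gamma$, and let $0<t<T_\gamma$. Then $\gamma_n[0,t]\to\gamma[0,t]$ in the Hausdorff metric, and $W_t^{\gamma_n}\to W_t^\gamma$.
\end{lemma}

\begin{proof}
Choose parameterizations $c_n,c$ on $[0,1]$ with $c_n\to c$ uniformly. By (K), the capacity of $c_n[0,u]$ tends to that of $c[0,u]$, which is strictly increasing in $u$. Hence the parameters $s_n,s$ that correspond to time $t$ satisfy $s_n\to s$. This proves the first claim. For $u\in(s,1)$ and large $n$, the Beurling estimate~\cite[Section~3.8 and Lemma~4.1]{Law05} gives
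\[
\big|g_{\gamma_n[0,t]}(c_n(u))-W_t^{\gamma_n}\big|\le C\,(\operatorname{diam}c_n[s_n,u])^{1/2},
\]
with $C$ independent of $n$ and $u$. The same bound holds for $\gamma$. By (K), $g_{\gamma_n[0,t]}(c_n(u))\to g_{\gamma[0,t]}(c(u))$. Let $n\to\infty$ and then $u\downarrow s$.
\end{proof}

\subsection{Pure Partition Functions}\label{sub:ppf}

Given $j\in\{1,\ldots,2N-1\}$, let $\hat y$ be $y$ with the entries $y_j,y_{j+1}$ deleted. If $\{j,j+1\}\in\alpha$, let $\hat\alpha\in\LP_{N-1}$ be $\alpha$ with this link deleted and the other indices relabeled in order. Set $y_0=-\infty$ and $y_{2N+1}=\infty$.

\begin{definition}\label{def:ppf}
The pure partition functions of multiple $\SLE_3$ are the smooth functions $\PartF_\alpha$ of $y_1<\cdots<y_{2N}$, for $\alpha\in\LP_N$ and $N\ge0$, with $\PartF_\emptyset=1$, that are bounded by a constant times a power of $\prod_{i<l}\max\{y_l-y_i,(y_l-y_i)^{-1}\}$ and satisfy the following.
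\begin{itemize}
\item[\textnormal{(PDE)}] For every $j$, we have $\mathcal D_j\PartF_\alpha=0$, where
$\mathcal D_j=\frac32\partial_j^2+\sum_{i\ne j}\big(\frac{2}{y_i-y_j}\partial_i-\frac1{(y_i-y_j)^2}\big)$.
\item[\textnormal{(COV)}] For every M\"obius map $f$ of $\HH$ that preserves the order of the points,
\[
\PartF_\alpha(y)=\prod_if'(y_i)^{1/2}\,\PartF_\alpha(f(y_1),\ldots,f(y_{2N})).
\]
\item[\textnormal{(ASY)}] As $y_j,y_{j+1}\to\xi\in(y_{j-1},y_{j+2})$, the product $(y_{j+1}-y_j)\PartF_\alpha(y)$ tends to $\PartF_{\hat\alpha}(\hat y)$ if $\{j,j+1\}\in\alpha$, and to zero otherwise.
\end{itemize}
\end{definition}

These functions exist, are unique, and are positive~\cite[Theorem~1.1]{PW19}. The limit (ASY) also holds when the other variables converge simultaneously to the entries of $\hat y$~\cite[Lemma~4.3]{PW19}. Their sum is a Pfaffian (\cite[Proposition~4.6]{KP16}, \cite[Lemma~4.13]{PW19}):
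\begin{equation}\label{eq:pf}
\PartF^{(N)}_{\Ising}(y)=\operatorname{pf}\Big(\frac1{y_l-y_i}\Big)_{i,l=1}^{2N},
\end{equation}
with zeros on the diagonal. We use~\eqref{eq:pf} only to recognize the drift in Izyurov's theorem.

Thus $0<p_\alpha\le1$ and $\sum_\alpha p_\alpha=1$. The map $\beta\mapsto\hat\beta$ is a bijection from the patterns containing $\{j,j+1\}$ onto $\LP_{N-1}$. Applying (ASY) to the numerator and the denominator of $p_\alpha$, we therefore get, for $\{j,j+1\}\in\alpha$,
\begin{equation}\label{eq:asy}
p_\alpha(y')\to p_{\hat\alpha}(\hat y)
\qquad\text{as } y'_j,y'_{j+1}\to\xi\in(y_{j-1},y_{j+2})\text{ and } y_i'\to y_i\text{ for } i\ne j,j+1.
\end{equation}

\subsection{The Martingale and Its Boundary Behavior}\label{sub:mart}

Fix $y$, $\alpha$, and $j$ with $\{j,j+1\}\in\alpha$. Fix also $0<\epsilon<\min_{i\ne j}|y_i-y_j|$. For $k\ge1$, let $S_k$ be the closed circular arc from $y_j-\epsilon$ to $y_j+\epsilon$ through $y_j+\ii k$. It separates $y_j$ from infinity and from the other marked points, and the regions under the arcs $S_k$ increase to $\HH$.

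For a driving function $W$ with $W_0=y_j$, let $\tau_k=\tau_k(W)$ be the first time when its closed hull meets $S_k$. Set
\[
Y_t:=\big(g_t(y_1),\ldots,g_t(y_{j-1}),W_t,g_t(y_{j+1}),\ldots,g_t(y_{2N})\big),
\qquad M_k(W):=p_\alpha(Y_{\tau_k})\in(0,1].
\]
Up to time $\tau_k$ the hull stays under $S_k$. Hence $\tau_k$ is bounded, and $Y_t$ stays in a compact set of strictly ordered configurations. The \emph{Loewner chain associated to $\PartF_{\Ising}$} is the one whose driving function $U$ solves
\begin{equation}\label{eq:sde}
\ud U_t=\sqrt3\,\ud B_t+3\,\partial_j\log\PartF^{(N)}_{\Ising}(Y_t)\,\ud t,\qquad U_0=y_j,
\end{equation}
where $B$ is a standard Brownian motion and $Y$ is built from $U$. We only run it up to the times $\tau_k$.

\begin{lemma}\label{lem:mart}
For every $k$, we have $\E[M_k(U)]=p_\alpha(y)$.
\end{lemma}

\begin{proof}
Write $\PartF=\PartF^{(N)}_{\Ising}$. The generator of $Y$ is
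$\mathcal L=\frac32\partial_j^2+3(\partial_j\log\PartF)\partial_j+\sum_{i\ne j}\frac2{y_i-y_j}\partial_i$.
The product rule and (PDE) give $\PartF\,\mathcal Lp_\alpha=\mathcal D_j\PartF_\alpha-p_\alpha\mathcal D_j\PartF=0$. So $p_\alpha(Y_{t\wedge\tau_k})$ is a bounded martingale.
\end{proof}

\begin{lemma}\label{lem:terminal}
For every crosscut $\gamma$ from $y_j$ to $y_{j+1}$, we have
\[
\lim_{k\to\infty}M_k(W^\gamma)=F(\gamma):=p_{\hat\alpha}(g_\gamma(\hat y)),
\]
where $g_\gamma$ acts on each entry of $\hat y$.
\end{lemma}

\begin{proof}
The curve meets each $S_k$ before time $T=T_\gamma$, while for $t<T$ the segment $\gamma[0,t]$ lies under $S_k$ for large $k$. Hence $\tau_k\uparrow T$, and it suffices to check that~\eqref{eq:asy} applies to $Y_t$ as $t\uparrow T$.

By (K), $g_t(a)\to g_\gamma(a)$ for all real $a\notin[y_j,y_{j+1}]$. Pick $a\in(y_{j-1},y_j)$ and $b\in(y_{j+1},y_{j+2})$. The increasing function $g_t(y_{j+1})$ lies between $g_t(a)$ and $g_t(b)$. It thus has a limit $\xi\in[g_\gamma(a),g_\gamma(b)]$, which differs from all entries of $g_\gamma(\hat y)$.

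It remains to show that $g_t(y_{j+1})-W^\gamma_t\to0$. This difference is the limit, as $v\to\infty$, of $\pi v$ times the probability that a Brownian motion from $\ii v$ exits $\HH\setminus\gamma[0,t]$ through $[y_j,y_{j+1}]$ or the right side of $\gamma[0,t]$. Such a path must first hit $\gamma[t,T]$, which lies in a half-disc around $y_{j+1}$ of radius $r_t\to0$. Therefore $g_t(y_{j+1})-W_t^\gamma\le4r_t\to0$.
\end{proof}

\section{Crossing Probabilities of Ising Interfaces}\label{sec:ising}

\subsection{Ising Model}\label{sub:model}

We identify each vertex of $\delta\Z^2$ with the closed square of side $\delta$ centered at it, called a \emph{tile}. From now on, edges and vertices are those of this tiling, and two tiles are adjacent if they share an edge. A \emph{discrete domain} $\Omega^\delta$ is the interior of the union of a finite connected set of tiles with connected complement. It is a Jordan domain. A \emph{discrete polygon} has in addition $2N$ marked boundary vertices in counterclockwise order, each with an edge pointing out of the domain.

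A boundary condition puts a sign on the outer side of each boundary edge. The critical Ising measure gives an assignment $\sigma$ of signs to the tiles of $\Omega^\delta$ a probability proportional to $(\sqrt2-1)^{m(\sigma)}$, where $m(\sigma)$ is the number of edges of these tiles with opposite signs on their two sides. We use the domain Markov property and \emph{monotonicity}: changing boundary signs from $\oplus$ to $\ominus$ can only increase the probability that a given set of tiles is all $\ominus$, and likewise with the signs exchanged. This follows from the FKG inequality~\cite[Section~3.6]{FV17}.

Under $\PP^\delta$, the counterclockwise arc $(x_i^\delta\,x_{i+1}^\delta)$ carries $\oplus$ for odd $i$ and $\ominus$ for even $i$, with indices modulo $2N$. For a fixed $j$, let $\QQ^\delta$ be the measure with Dobrushin boundary conditions that keep the sign of $(x_j^\delta\,x_{j+1}^\delta)$ and put the opposite sign on the rest of the boundary.

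The \emph{interface} $\eta^\delta$ from $x_j^\delta$ is defined by the same rule under both measures. For odd $j$, it enters at $x_j^\delta$ with $\oplus$ on its right. At each vertex it \emph{inspects} the sign ahead on the right, and turns right if this is $\ominus$. Otherwise it inspects the sign ahead on the left, goes straight if this is $\ominus$, and turns left if it is $\oplus$. Outside the domain it reads the sign of the adjacent boundary arc. It stops when it would leave the domain, which happens at a marked point. For even $j$, left and right are exchanged. As usual, we draw the interface as a simple curve inside $\Omega^\delta$, rounding its corners and moving it off the boundary by an amount negligible compared to $\delta$.

The inspected tiles touch the lattice path, and they include all tiles of $\Omega^\delta$ with an edge on it. The inspected $\oplus$ signs lie on one side of the interface and form a chain of adjacent tiles and boundary arcs. The inspected $\ominus$ signs lie on the other side. No chain of $\oplus$ signs can cross an interface. Consequently, two $\oplus$ arcs are joined by such a chain exactly when no interface separates them. The resulting partition of the $\oplus$ arcs and the link pattern $\vartheta^\delta$ determine each other.

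\subsection{Convergence of Interfaces}

We quote two results. In both, we assume~\eqref{eq:cara} for a bounded polygon and write $\gamma^\delta:=\varphi_\delta^{-1}(\eta^\delta)$.

\begin{theorem}[\cite{CDHKS14}]\label{thm:dobrushin}
Under $\QQ^\delta$, the curve $\gamma^\delta$ converges in law to chordal $\SLE_3$ in $\HH$ from $y_j$ to $y_{j+1}$.
\end{theorem}

This is Theorem~1 of~\cite{CDHKS14}, in the uniformized form in which it is proved there (see Theorem~3 and Section~3 of that paper). It holds for either turning rule.

\begin{theorem}[\cite{Izy15,Izy17}]\label{thm:local}
Fix $k$. The curve $\gamma^\delta$ under $\PP^\delta$ can be coupled with the solution $U$ of~\eqref{eq:sde} so that
\[
\Delta^\delta:=\sup\big\{|W_t^{\gamma^\delta}-U_t|\colon t\le\tau_k(W^{\gamma^\delta})\wedge\tau_k(U)\big\}\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

This is~\cite[Theorem~1.1]{Izy17}, where the drift is written with the Pfaffian~\eqref{eq:pf}. That paper takes the boundary to be flat near the other marked points and refers to~\cite{Izy15} (see Theorem~3.1 there) for removing this assumption. The version without it is also the starting point of~\cite{PW23,Kar22}. The theorem concerns only the curve before it meets $S_k$, and says nothing about its endpoint.

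\subsection{Interfaces Between Neighboring Points}

By a \emph{trajectory} we mean a path $\ell$ from $x_j^\delta$ to $x_{j+1}^\delta$ with $\PP^\delta[\eta^\delta=\ell]>0$. It divides the tiles of $\Omega^\delta$, according to their centers, into those on its left and those on its right. The part of the boundary on its right is the arc $(x_j^\delta\,x_{j+1}^\delta)$. Let $L$ and $R$ be the sets of inspected tiles of $\Omega^\delta$ on the left and on the right.

\begin{lemma}\label{lem:domination}
For every trajectory $\ell$, we have $\PP^\delta[\eta^\delta=\ell]\le\QQ^\delta[\eta^\delta=\ell]$.
\end{lemma}

\begin{proof}
Suppose that $(x_j^\delta\,x_{j+1}^\delta)$ carries $\oplus$; otherwise exchange the signs below. We pass from $\PP^\delta$ to $\QQ^\delta$ by changing the other $\oplus$ arcs to $\ominus$. This changes no boundary sign inspected by $\ell$, because those on its right belong to $(x_j^\delta\,x_{j+1}^\delta)$ and those on its left are already $\ominus$. So for both $\mu=\PP^\delta$ and $\mu=\QQ^\delta$,
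\[
\mu[\eta^\delta=\ell]=\mu[\sigma\equiv\ominus\text{ on }L]\;\mu[\sigma\equiv\oplus\text{ on }R\mid\sigma\equiv\ominus\text{ on }L].
\]
By monotonicity, the first factor is at least as large for $\QQ^\delta$ as for $\PP^\delta$. Given that $\sigma\equiv\ominus$ on $L$, the tiles on the right of $\ell$ are surrounded by $\ominus$ along $\ell$ and by $\oplus$ along $(x_j^\delta\,x_{j+1}^\delta)$, under either measure. By the Markov property, the second factors are equal.
\end{proof}

For the induction, we also need the usual description of the domain left over by a trajectory. Along a sequence $\delta_n\to0$, we write $n$ in place of $\delta_n$.

\begin{lemma}\label{lem:markov}
Assume~\eqref{eq:cara} for a bounded polygon, and let $N\ge2$ and $\{j,j+1\}\in\alpha$. Suppose that Theorem~\ref{thm:main} holds for $N-1$. If $\ell_n$ are trajectories in $\Omega^n$ and $\varphi_n^{-1}(\ell_n)$ converges to a crosscut $\gamma$, then
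\[
\PP^n[\vartheta^n=\alpha\mid\eta^n=\ell_n]\longrightarrow F(\gamma).
\]
\end{lemma}

\begin{proof}
Let $K_n$ be the preimage under $\varphi_n$ of the union of the tiles in $L\cup R$. Since $\varphi_n'(\ii)\to\varphi'(\ii)\ne0$, the Beurling and Koebe estimates show that the preimages of the tiles of $\Omega^n$ have spherical diameter $O(\delta_n^{1/2})$, uniformly. Hence $K_n\to\gamma$ in the Hausdorff metric.

Take $n$ large and put $\hat\Omega^n:=\varphi_n(D_{K_n})$. This is a component of the uninspected tiles. It is a discrete domain, because the inspected and the exterior tiles together form a connected set. It contains a neighborhood in $\Omega^n$ of the closed arc $[x_{j+2}^n\,x_{j-1}^n]$, so it lies on the left of $\ell_n$. The rest of its boundary runs along $L$, $(x_{j-1}^n\,x_j^n)$, and $(x_{j+1}^n\,x_{j+2}^n)$, which all carry the same sign. Given $\eta^n=\ell_n$, the spins in $\hat\Omega^n$ therefore form an Ising model with alternating boundary conditions and marked points $x_i^n$, $i\ne j,j+1$.

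The link pattern of this model is $\vartheta^n$ with $\{j,j+1\}$ deleted. To see this, compare the partitions of the $\oplus$ arcs, noting that a chain of tiles can leave $\hat\Omega^n$ only through $L$. For odd $j$, the set $L$ blocks all $\oplus$ chains. For even $j$, it belongs to one $\oplus$ cluster together with $(x_{j-1}^n\,x_j^n)$ and $(x_{j+1}^n\,x_{j+2}^n)$, and the new boundary arc stands for this cluster.

By (K), the conformal maps $\varphi_n\circ g_{K_n}^{-1}\colon\HH\to\hat\Omega^n$ converge locally uniformly to $\varphi\circ g_\gamma^{-1}$, and the preimages of the marked points converge to $g_\gamma(\hat y)$. The limit domain $\varphi(D_\gamma)$ is bounded. Its boundary is locally connected, since $\varphi\circ g_\gamma^{-1}$ extends continuously to $\overline\HH\cup\{\infty\}$. Theorem~\ref{thm:main} for $N-1$ now gives the limit $p_{\hat\alpha}(g_\gamma(\hat y))=F(\gamma)$.
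\end{proof}

\subsection{The Upper Bound --- Proof of Theorem~\ref{thm:main}}

\begin{proof}
We use induction on $N$. For $N=1$, both sides of~\eqref{eq:main} are equal to one. Let $N\ge2$ and assume the theorem for $N-1$. It suffices to prove that
\begin{equation}\label{eq:upper}
\limsup_{\delta\to0}\PP^\delta[\vartheta^\delta=\alpha]\le p_\alpha(y)\qquad\text{for every }\alpha\in\LP_N,
\end{equation}
because then also $\liminf_{\delta\to0}\PP^\delta[\vartheta^\delta=\alpha]\ge1-\sum_{\beta\ne\alpha}p_\beta(y)=p_\alpha(y)$.

Fix $\alpha$. By planarity, it contains a link $\{j,j+1\}$. Take a sequence $\delta_n\to0$ that realizes the upper limit in~\eqref{eq:upper}. Let $A_n\supset\{\vartheta^n=\alpha\}$ be the event that the interface from $x_j^n$ ends at $x_{j+1}^n$. Passing to a subsequence, we may assume that $\PP^n[A_n]\to q$. If $q=0$, then~\eqref{eq:upper} is clear, so assume that $q>0$.

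\medskip
\noindent\emph{Step 1: the limit curve.}
Let $\nu_n$ be the law of $\gamma^n$ under $\PP^n[\,\cdot\mid A_n]$. By Lemma~\ref{lem:domination}, the measure $\PP^n[A_n]\,\nu_n$ is bounded above by the law of $\gamma^n$ under $\QQ^n$. By Theorem~\ref{thm:dobrushin}, the sequence $(\nu_n)$ is therefore tight, and along a subsequence $\nu_n\to\nu$ weakly, with $q\nu$ bounded above by the law of chordal $\SLE_3$. In particular, $\nu$-almost every curve is a crosscut from $y_j$ to $y_{j+1}$. Skorokhod's representation theorem, Lemma~\ref{lem:markov}, and bounded convergence give
\begin{equation}\label{eq:step1}
\lim_{n\to\infty}\PP^n[\vartheta^n=\alpha]=q\int F(\gamma)\,\nu(\ud\gamma).
\end{equation}

\medskip
\noindent\emph{Step 2: comparison with the martingale.}
We claim that for every $k$,
\begin{equation}\label{eq:step2}
q\int M_k(W^\gamma)\,\nu(\ud\gamma)\le p_\alpha(y).
\end{equation}
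Stop $U$ at $\tau_k$, and regard it as the point $(\tau_k,U_{\cdot\wedge\tau_k})$ of the Polish space $[0,\infty)\times C[0,\infty)$. Let $U^n$ be the copy of it that Theorem~\ref{thm:local} couples with $\gamma^n$. Conditionally on $A_n$, the law of $U^n$ is at most $1/\PP^n[A_n]$ times the law of $U$, and $\Delta^n$ still tends to zero in probability. Along a further subsequence, the conditional laws of $(\gamma^n,U^n,\Delta^n)$ thus converge to the law of a triple $(\gamma,\tilde U,0)$, where
\begin{equation}\label{eq:laws}
\mathrm{Law}(\gamma)=\nu\qquad\text{and}\qquad q\,\mathrm{Law}(\tilde U)\le\mathrm{Law}(U).
\end{equation}
In particular, $\tilde U$ is almost surely a driving function stopped at its own time $\tau_k(\tilde U)$. By Skorokhod's theorem, we may take the convergence to be almost sure.

Let $0<t<\tau_k(W^\gamma)\wedge\tau_k(\tilde U)$. For large $n$, we have $t<\tau_k(U^n)$ because the durations converge, and $t<\tau_k(W^{\gamma^n})$ by Lemma~\ref{lem:driving}. Hence $|W_t^{\gamma^n}-U_t^n|\le\Delta^n\to0$, and Lemma~\ref{lem:driving} gives $W_t^\gamma=\tilde U_t$. So the two Loewner chains agree until one of them meets $S_k$. They therefore meet it at the same time, and $M_k(W^\gamma)=M_k(\tilde U)$. Since $M_k\ge0$, the bound~\eqref{eq:laws} and Lemma~\ref{lem:mart} yield
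\[
q\,\E[M_k(W^\gamma)]=q\,\E[M_k(\tilde U)]\le\E[M_k(U)]=p_\alpha(y),
\]
which is~\eqref{eq:step2}.

\medskip
\noindent\emph{Step 3: conclusion.}
By Lemma~\ref{lem:terminal} and bounded convergence, the left side of~\eqref{eq:step2} tends to the right side of~\eqref{eq:step1} as $k\to\infty$. This proves~\eqref{eq:upper}, and with it the theorem.
\end{proof}

\end{document}
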